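# Root of unity values on $p$-singular elements in arbitrary finite groups

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We study finite groups of $p$-rank at least 2, not assumed to be $p$-solvable, with an irreducible character whose values on the $p$-singular elements are roots of unity. We reduce the problem to a single simple group. The simple groups that arise are determined exactly if $p=2$ or $p>13$, and up to an explicit finite list for the other five primes.

## 1. Introduction.

Let $G$ be a finite group and let $p$ be a prime dividing $|G|$. We call a character $\chi$ of $G$ **$p$-unimodular** if $|\chi(g)|=1$ for every $p$-singular $g\in G$. These values are then roots of unity. Characters of endotrivial lattices are the basic examples.

Navarro and Robinson [NR] proved that a $p$-solvable group of $p$-rank at least 2 with ${\bf O}_p(G)=1$ has no faithful non-linear $p$-unimodular irreducible character. They also described all groups with such a character and ${\bf O}_p(G)>1$. Our aim is to remove $p$-solvability from the first result.

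**THEOREM A.** *Let $G$ be a finite group of $p$-rank at least $2$ with ${\bf O}_p(G)=1$, and let $\chi\in{\rm Irr}(G)$ be faithful, non-linear and $p$-unimodular. Then $N={\bf O}_{p'}(G)$ is abelian, and it is central unless $G$ has a strongly $p$-embedded subgroup. The group $G/N$ is almost simple, and its socle $S$ satisfies one of the following.*

*(a) $S$ is $PSL_2(q)$ with $q>p$, $PSL_3(q)$, $PSU_3(q)$, $Sz(q)$ or ${}^2G_2(q)$, where $q$ is a power of $p$.*

*(b) $p$ is odd and $S=A_n$ with $2p\le n<3p$.*

*(c) $p=2$, and $S$ has abelian, dihedral or semidihedral Sylow $2$-subgroups.*

*(d) Either $p=3$ and $S={}^2F_4(2^f)'$ with $3\nmid f$, or $S$ has Sylow $p$-subgroups $C_p\times C_p$ and appears in this table.*

| $p$ | $S$ |
|---|---|
| 3 | $PSL_3(q)$, $PSU_3(q)$, $Sp_4(2^f)$ |
| 5 | $G_2(3^f)$, $P\Omega_8^+(q)$, $F_4(q)$, ${}^2F_4(2^f)'$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ |
| 7 | $F_4(2^f)$ |
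| 11 | ${}^2F_4(2^f)$, $E_8(q)$ |

*(e) $3\le p\le 13$, and $S$ is sporadic or appears in this table.*

| $p$ | $S$ |
|---|---|
| 3 | $PSL_2(8)$, $G_2(4)$, $F_4(2)$, ${}^2E_6(2)$ |
| 5 | $Sz(32)$, $Sp_4(32)$, $Sp_8(2)$, $G_2(4)$ |
| 7 | ${}^2E_6(2)$, $G_2(2^7)$, ${}^2G_2(3^7)$ |
| 13 | ${}^2F_4(2^{13})$ |

*Conversely, every pair $(S,p)$ in (a)–(d) occurs.*

The list is therefore exact for $p=2$ and for $p>13$. We have not decided which of the finitely many pairs in (e) occur. Some do: for instance, the character of degree 116963 of $O'N$ takes the value $-1$ on all $3$-singular elements.

In higher rank the list is shorter.

**THEOREM B.** *In Theorem A, assume that $G$ has $p$-rank at least $3$. Then (a) holds, or $p=2$ and $S$ is $J_1$ or ${}^2G_2(q)$, or $3\le p\le7$ and $S$ is sporadic, $F_4(2)$ or ${}^2E_6(2)$.*

Outside $p$-solvable groups, earlier work concerns two special cases. The first is that of simple endotrivial modules. Robinson [R] reduced their study to quasi-simple groups, and our reduction is modelled on his. Lassueur, Malle and Schulte [LMS], [LM] proved that a quasi-simple group with such a faithful module has $p$-rank at most 2, and classified the modules for most families. They also obtained a vanishing theorem for the irreducible characters of linear and unitary groups of $p$-rank at least 3.

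The second case is that of irreducible characters which are constant on the $p$-singular elements. Pellegrini and Zalesski [PZ] treated the alternating groups, the sporadic groups, and the groups of Lie type in characteristic $p$. They left open the groups of Lie type in other characteristics with non-cyclic Sylow $p$-subgroups.

In Theorem A the character need not be irreducible modulo $p$, constant on $p$-singular elements, or irreducible on the socle. The main step is a uniform argument for groups of Lie type: we differentiate the degree polynomial at a root of unity. Congruences modulo the square of a cyclotomic polynomial were used in [LM] to exclude particular characters.

The classification in [LM] does not cover the symplectic and orthogonal groups of $p$-rank 2, and it leaves one situation open in each of the types $E_6$, ${}^2E_6$ and $E_7$. We settle these cases apart from three simple groups.

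**COROLLARY C.** *Let $L$ be quasi-simple, and suppose that $S=L/{\bf Z}(L)$ has type $B_n$ or $C_n$ ($n\ge2$, $S\ne A_6$), $D_n$ or ${}^2D_n$ ($n\ge4$), $E_6$, ${}^2E_6$ or $E_7$, in characteristic different from $p$. If $S$ has non-cyclic Sylow $p$-subgroups and $L$ has a faithful simple endotrivial module in characteristic $p$, then $S$ is $Sp_8(2)$, $\Omega_8^+(2)$ or ${}^2E_6(2)$.*

The proofs use the Classification of Finite Simple Groups.

## 2. Proofs.

We use the notation of [I], and write $\rho_A$ for the regular character of $A$. We fix a maximal ideal $\mathfrak p$ containing $p$ in the ring of algebraic integers.

**(2.1) LEMMA.** *Let $f=\sum_{\psi\in{\rm Irr}(G)}a_\psi\psi$, where the $a_\psi$ are cyclotomic integers. If $|f(g)|=1$ for all $g\in G$, then $f/f(1)$ is a linear character.*

**Proof.** We have $\sum|a_\psi|^2=1$, and this equation is preserved by Galois conjugation. If two coefficients were non-zero, all Galois conjugates of each would have modulus less than 1, which is impossible for a non-zero algebraic integer. Hence $f=a\psi$ with $|a|=1$, and $\psi(1)=1$. ∎

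**(2.2) LEMMA.** *Let $\Psi$ be a $p$-unimodular character of $G$, let $P\in{\rm Syl}_p(G)$, and let $x\ne1$ be a $p$-element.*

*(a) $\Psi(1)^2\equiv1 \bmod |P|$. If $\Psi$ is irreducible, then $\Psi(1)$ divides $|G:{\bf C}_G(x)|$.*

*(b) There is a linear character $\lambda_x$ of ${\bf C}_G(x)$, of $p'$-order, such that $\Psi(xy)=\Psi(x)\lambda_x(y)$ for all $p$-regular $y\in{\bf C}_G(x)$. Moreover $\lambda_x(y)$ is the unique $p'$-root of unity congruent to $\Psi(y)/\Psi(1)$ modulo $\mathfrak p$.*

*(c) Suppose that $\det\Psi$ has $p'$-order. If $p=2$, suppose also that $P$ has no cyclic subgroup of index at most $2$. Then there is a sign $\epsilon$, independent of $x$, with $\Psi(x)=\epsilon$ and $\Psi(1)\equiv\epsilon \bmod |P|$.*

**Proof.** (a) The generalized character $\Psi\overline\Psi-1$ vanishes on $P-\{1\}$. If $\Psi$ is irreducible, then $|G:{\bf C}_G(x)|\Psi(x)/\Psi(1)$ is an algebraic integer, and $\Psi(x)$ is a unit.

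(b) For $\psi\in{\rm Irr}({\bf C}_G(x))$, the function $g\mapsto\psi(g_{p'})$ is a generalized character, by Brauer's characterization of characters. Also $\psi(xy)=\psi(y)\psi(x)/\psi(1)$, and $\psi(x)/\psi(1)$ is a root of unity. So Lemma (2.1) applies to the function $g\mapsto\Psi(xg_{p'})$ on ${\bf C}_G(x)$, and gives $\lambda_x$. The last assertion follows from $\Psi(xy)\equiv\Psi(y)$ and $\Psi(x)\equiv\Psi(1)$ modulo $\mathfrak p$.

(c) Let $A=\langle x\rangle$. By a lemma of Robinson [NR, (2.4)], we have $\Psi_A=a\rho_A+e\mu$, where $a\in\mathbb Z$, $e=\pm1$ and $\mu$ is linear. Also $\det\Psi_A=1$. If $p$ is odd, then $\det\rho_A=1$. So $\mu=1$ and $\Psi(x)=e\equiv\Psi(1)\bmod p$.

Let $p=2$, and choose $\epsilon\equiv\Psi(1)\bmod4$. If $|A|=2$, then $x$ has an even number of eigenvalues $-1$, so $\Psi(x)=\epsilon$. If $|A|\ge4$, then $e=\epsilon$. By (a), $|P|/2$ divides $\Psi(1)-\epsilon=a|A|$. Thus $a$ is even, and again $\mu=1$.

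In all cases $\Psi_P-\epsilon1_P$ is a multiple of $\rho_P$. ∎

By (b), the value $\lambda_x(y)$ does not depend on $x$, and we denote it by $\lambda(y)$. Thus $\lambda$ is a class function on the $p$-regular elements that commute with some non-trivial $p$-element.

**(2.3) LEMMA.** *Let $L\triangleleft G=L\langle x\rangle$, where $x\notin L$ is a $p$-element. Let $\Psi$ be a $p$-unimodular character of $G$ with $[\Psi_L,1_L]=0$. If $p=2$, assume that $G$ has $2$-rank at least $3$. If $L$ is perfect, then $\lambda(y)\ne1$ for some $p$-regular $y$ that commutes with a $p$-element of $xL$.*

**Proof.** Since $p\nmid\Psi(1)$, we may multiply $\Psi$ by a linear character of $G/L$ and assume that $\det\Psi=1$. This does not change $\lambda$. If the lemma fails, then $\Psi$ takes the constant value $\epsilon$ on $xL$, by Lemma (2.2). But $\sum_{g\in L}g$ acts as zero on a module affording $\Psi$, so $\sum_{g\in xL}\Psi(g)=0$. ∎

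We can now carry out the reduction. It uses [NR, Theorem (2.6)]: in a group with a normal $p$-complement and non-cyclic abelian Sylow $p$-subgroups, every $p$-unimodular irreducible character is linear.

**(2.4) THEOREM.** *Under the hypotheses of Theorem A, $N$ is abelian, $G/N$ is almost simple, and one of the following holds.*

*(i) $G$ has a strongly $p$-embedded subgroup containing $N$.*

*(ii) $N={\bf Z}(G)={\bf C}_G(L)$ for a quasi-simple normal subgroup $L$ of order divisible by $p$.*

**Proof.** Write $\chi_N=e(\theta_1+\dots+\theta_t)$, and note that $p\nmid et$. Let $x\ne1$ be a $p$-element.

If $\theta_i$ is $x$-invariant, let $\hat\theta_i$ be its canonical extension to $N\langle x\rangle$, and let $\theta_i^*$ be its Glauberman correspondent. Then $\hat\theta_i(xy)=\pm\theta_i^*(y)$ for $y\in{\bf C}_N(x)$, by [I, (13.6), (13.14)]. The part of $\chi_{N\langle x\rangle}$ over $\theta_i$ is $\beta_i\hat\theta_i$, where $\beta_i$ is a character of $\langle x\rangle$ of degree $e$. Here $\beta_i(x)\equiv e\not\equiv0\bmod\mathfrak p$. The constituents over non-invariant $\theta_i$ vanish on $xN$. Hence
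$$\chi(x)\lambda_x(y)=\sum_{\theta_i^x=\theta_i}\pm\beta_i(x)\theta_i^*(y)\qquad(y\in{\bf C}_N(x)).$$
The $\theta_i^*$ are distinct. So $x$ fixes exactly one $\theta_i$, and its correspondent is linear.

Let $C_p\times C_p\cong E\le G$. As $p\nmid t$, the group $E$ fixes some $\theta_i$. We have just shown that the canonical extension of $\theta_i$ to $NE$ is $p$-unimodular. So $\theta_i$ is linear by [NR, (2.6)], and $N$ is abelian.

If $t>1$, then the stabilizer of $\theta_i$ is strongly $p$-embedded and (i) holds. In this case $G/N$ is almost simple by [R, Lemma 1 and the remark after it].

Suppose that $t=1$. Then $N={\bf Z}(G)={\bf F}(G)$. So $G$ has components $L=L_1,\dots,L_k$ with $k\ge1$, all of order divisible by $p$. Assume that $M=L_2\cdots L_k\neq 1$, and let $x\in L$ have order $p$.

The function $m\mapsto\chi(xm)$ has modulus 1 on the perfect group $M$. By Lemma (2.1), it is a non-zero constant. Hence $M$ has non-zero fixed points on a module $V$ affording $\chi$. By Clifford's theorem, each irreducible constituent of $\chi_{LM}$ is then non-trivial on exactly one component. Thus $V=[V,L]\oplus[V,M]$, where $M$ is trivial on the first summand and $L$ is trivial on the second. Since $\chi(xm)$ is constant, $M$ acts trivially on $V$, a contradiction. So ${\bf F}^*(G)=L{\bf Z}(G)$, and (ii) follows. ∎

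Next we consider groups of Lie type, for which our reference is [GM]. Let $\mathbf H$ be a simple, simply connected algebraic group in characteristic $r$, with Weyl group $W$. Let $F$ be a Steinberg map such that $H=\mathbf H^F$ is quasi-simple and is defined over $\mathbb F_q$. Put $S=H/{\bf Z}(H)$. We write $\mathbf H^*$ and $H^*$ for the dual groups, and $T=\mathbf T^F$ for the maximal tori of $H$. We work under the following hypothesis.

**(H)** *$L=H/K$, where $K\le{\bf Z}(H)$ and $p\nmid|{\bf Z}(L)|$. The character $\Psi$ of $L$ is $p$-unimodular, and its irreducible constituents are non-trivial and conjugate under ${\rm Aut}(L)$. It takes the value $\epsilon=\pm1$ on every non-trivial $p$-element.*

We need three standard facts.

**(F1)** For $t\in T$, the value ${}^*\!R_T(\Psi)(t)$ of the Deligne–Lusztig restriction is a linear combination of the values $\Psi(tu)$, with $u\in{\bf C}_H(t)$ unipotent. The coefficients do not depend on $\Psi$, and their sum is 1.

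**(F2)** If $\psi\in{\rm Irr}(H)$, then the pairs $(T,\theta)$ with $[\psi,R_T(\theta)]\ne0$ correspond to a single class of semisimple elements $s\in H^*$, and $o(\theta)=o(s)$. Automorphisms of $H$ act on these classes through the dual automorphisms.

**(F3)** Let $R_w(X)$ be the polynomial giving the degree of $R_{T_w}(1)$. Up to sign and a power of $X$, it is the quotient of the order polynomials of $H$ and $T_w$. The degree polynomial of a character $\psi$ is
$$\mathcal D_\psi(X)=\frac1{|W|}\sum_{w\in W}{}^*\!R_{T_w}(\psi)(1)\,R_w(X).$$
It satisfies $\mathcal D_\psi(q)=\psi(1)$, with $\sqrt q$ in place of $q$ for Suzuki and Ree groups. We have $\mathcal D_1=1$ and $\mathcal D_{\rm St}=X^\nu$, where $\nu$ is the number of positive roots. If $\psi$ is irreducible, then $\mathcal D_\psi$ divides the order polynomial of $H$ in $\mathbb R[X]$ (see [GM, 2.3.25–2.3.27]).

Conjugate characters have the same degree polynomial. So under (H), every non-zero root of $\mathcal D_\Psi$ is a root of unity.

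For irreducible characters, the next result is contained in [PZ, Theorem 1.1], where Gelfand–Graev characters are also used.

**(2.5) THEOREM.** *Assume (H) with $r=p$. Then $H$ has type $A_1$, $A_2$, ${}^2A_2$, ${}^2B_2$ or ${}^2G_2$, and $\Psi(1)=|H|_p+\epsilon$.*

**Proof.** On unipotent elements we have $\Psi=a\,{\rm St}+\epsilon1_H$ for some $a>0$. By (F1), $\mathcal D_\Psi=aX^\nu+\epsilon$. Its roots have modulus 1, so $a=1$.

Thus $X^\nu+\epsilon$ divides the order polynomial of $H$, which therefore has a root of order at least $\nu$. Besides the stated types, this allows only $B_2$, $G_2$, ${}^2A_3$, ${}^2A_4$, ${}^3D_4$ and ${}^2F_4$, all with $\epsilon=-1$. The last four fail, since their order polynomials are not divisible by $\Phi_3$, $\Phi_5$, $\Phi_4$ and $\Phi_3$ respectively.

Let $H$ have type $B_2$ or $G_2$, and let $U\in{\rm Syl}_p(H)$. Then $\Psi_U=\rho_U-1_U$. So $U$ has no non-zero fixed vector, while the unipotent radical of each maximal parabolic subgroup has one. Hence $\Psi$ has constituents in Harish-Chandra series of two non-conjugate Levi subgroups. These Levi subgroups must be conjugate under ${\rm Aut}(H)$, so $H$ is $Sp_4(2^f)$ or $G_2(3^f)$.

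Now $H$ has a unique Gelfand–Graev character $\Gamma$, which is invariant under ${\rm Aut}(H)$. Since $\Psi_U=\rho_U-1_U$, we have $[\Psi,\Gamma]=1$. Hence $\Psi$ is irreducible, a contradiction. ∎

For $r\ne p$ we use the following condition.

**(U)** *If a unipotent element $u\in H$ commutes with a non-central $p$-element, then $\lambda(u)=1$.*

**(2.6) LEMMA.** *Assume (H) with $r\ne p$. Then (U) holds if $q\ge4$. It also holds if $S$ has non-cyclic Sylow $p$-subgroups, unless $(H,p)$ is one of*
$$(Sp_4(3),2),\ (SL_4(2),3),\ (SU_4(2),3),\ (Sp_6(2),3),\ (Sp_8(2),5),\ (\Omega_8^+(2),5),\ (F_4(2),5).$$

**Proof.** Let $x\in H$ be a non-central $p$-element. The unipotent elements of ${\bf C}_H(x)$ generate a central product of groups of Lie type, which we call its factors. The character $\lambda_x$ is trivial on every perfect factor. The only other possible factors have type $A_1(3)$ with $q=3$, or type $A_1(2)$, ${}^2A_2(2)$ or $B_2(2)$ with $q=2$.

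Consider a factor $\mathbf Y^F$ of type $A_1(3)$ or ${}^2A_2(2)$, and let $\mathbf T$ be an $F$-stable maximal torus of ${\bf C}_{\mathbf H}(x)$. The roots of $\mathbf Y$ span a direct summand of the weight lattice of $\mathbf H$, unless $\mathbf Y$ is a long root subgroup $SL_2$ of a symplectic group. (Recall that $H\neq G_2(2)$.) Outside that case $\mathbf{YT}$ has connected centre, so $(\mathbf{YT})^F$ maps onto $PGL_2(3)$ or $PGU_3(2)$ with central kernel. In both groups the unipotent elements lie in the derived subgroup. So $\lambda_x$ is trivial on the unipotent elements of $\mathbf Y^F$.

If $H=Sp_{2n}(3)$ with $n\ge3$, then non-cyclicity gives a non-central $p$-element that centralizes the perfect group $Sp_4(3)$. This subgroup meets both classes of transvections. Since $\lambda$ is a class function, it is trivial on transvections. This completes the case $q=3$.

Let $q=2$. The factors $A_1(2)$ and $B_2(2)$ are generated by root elements, and the root elements of each length form one class of $H$. So for each length it suffices to find a subgroup which contains such root elements, commutes with a non-central $p$-element, and is either perfect or a factor $SU_3(2)$.

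If $H$ is classical, take an element of order $p$ with largest fixed space. Outside the listed cases, its centralizer has a factor $SL_k(2)$, $SU_k(2)$, $Sp_{2k}(2)$ or $\Omega_{2k}^\pm(2)$ with $k\ge3$. For the exceptional groups we use the following subgroups.

- In ${}^3D_4(2)$: $SU_3(2)$ for $p=3$, and $SL_3(2)$ for $p=7$.
- In $F_4(2)$, and hence in the groups of type $E$: $Sp_6(2)$ for $p=3$, and the two subsystem subgroups $SL_3(2)$ for $p=7$.
- In the groups of type $E$: $\Omega_6^\pm(2)$ for $p=5$.
- In $E_8(2)$: $SU_5(2)$, ${}^3D_4(2)$, $\Omega_8^-(2)$ and $SL_5(2)$ for $p=11,13,17,31$ respectively. ∎

Write $\overline T=T/K$. If $p$ divides $|\overline T|$, then $\lambda$ defines a linear character $\lambda_T$ of $\overline T$ of $p'$-order. By (F2), all the characters $\theta$ with $[\Psi,R_T(\theta)]\ne0$ have the same order, which we denote by $n_\Psi$.

**(2.7) LEMMA.** *Assume (H) and (U) with $r\ne p$, and suppose that $p$ divides $|\overline T|$. If $p\nmid n_\Psi$, then ${}^*\!R_T(\Psi)=\epsilon\lambda_T$. If $p\mid n_\Psi$, then*
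$${}^*\!R_T(\Psi)=-\epsilon\sum_\mu\lambda_T\mu,$$
*where $\mu$ runs over the non-trivial characters of $\overline T$ of $p$-power order.*

**Proof.** We regard ${}^*\!R_T(\Psi)$ as a generalized character of $\overline T$. If $t$ is $p$-singular modulo $K$ and $u\in{\bf C}_H(t)$ is unipotent, then $\Psi(tu)=\epsilon\lambda_T(t)$ by Lemma (2.2.b) and (U). By (F1), ${}^*\!R_T(\Psi)-\epsilon\lambda_T$ vanishes on the $p$-singular elements of $\overline T$. Thus
$${}^*\!R_T(\Psi)=\epsilon\lambda_T+\rho_{\overline T_p}\times\eta$$
for some generalized character $\eta$ of $\overline T_{p'}$. If $p\nmid n_\Psi$, no constituent has order divisible by $p$, so $\eta=0$. If $p\mid n_\Psi$, no constituent has $p'$-order, so $\eta=-\epsilon\lambda_T$. ∎

The following is the central step.

**(2.8) THEOREM.** *Assume (H) and (U) with $r\ne p$, and suppose that $S$ has non-cyclic Sylow $p$-subgroups. Then (c) or (d) of Theorem A holds. Moreover $p\mid n_\Psi$, unless $H$ has type $A_1$, $A_2$, ${}^2A_2$ or ${}^2G_2$.*

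**Proof.** *Step 1: the case $p\nmid n_\Psi$.*

If $p$ is odd, let $d$ be the order of $q$ modulo $p$, and let $\zeta$ be a primitive $d$-th root of unity. For ${}^2F_4$, let $\zeta$ instead be a root of the cyclotomic factor over $\mathbb Q(\sqrt2)$ whose value at $\sqrt q$ is divisible by $p$. If $p=2$, choose $\zeta=\pm1$ of largest multiplicity in the order polynomial of $H$, with $\zeta\equiv q\bmod4$ for $Sp_4$.

Let $a$ be the multiplicity of $\zeta$ in the order polynomial of $H$. Then $a\ge2$ (see [GLS, 4.10.3]), unless $p=2$ and $H$ is $SL_2(q)$ or ${}^2G_2(q)$. These two cases are in (c).

Suppose that $\zeta$ has multiplicity at least $a-1$ in the order polynomial of a torus $T$. Then $T$ has $p$-rank at least $a-1$. This exceeds the $p$-rank of ${\bf Z}(H)$, except for $Sp_4(q)$ with $p=2$, and for $SL_3(q)$ and $SU_3(q)$ with $3=p\mid q-\zeta$. In these exceptions $T$ has an element of order $(q-\zeta)_p$. This exceeds $|{\bf Z}(H)|_p$, unless $p=3$ and $9\nmid q-\zeta$, in which case (d) holds. We may therefore assume that $p$ divides $|\overline T|$ for every such $T$.

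Now consider
$$\mathcal D_\Psi(X)-\epsilon=\frac1{|W|}\sum_{w\in W}\big({}^*\!R_{T_w}(\Psi)(1)-\epsilon\big)R_w(X).$$
By Lemma (2.7), the terms with $p\mid|\overline T_w|$ are zero. In every other term, $\zeta$ is a multiple root of $R_w$. Hence $\mathcal D_\Psi(\zeta)=\epsilon$ and $\mathcal D_\Psi'(\zeta)=0$. Summing over the roots $\omega$ of $\mathcal D_\Psi$, we obtain
$$0={\rm Re}\,\frac{\zeta\mathcal D_\Psi'(\zeta)}{\mathcal D_\Psi(\zeta)}=\sum_\omega{\rm Re}\,\frac{\zeta}{\zeta-\omega}.$$
Each summand is $1$ if $\omega=0$, and $1/2$ if $|\omega|=1$. So $\mathcal D_\Psi$ is constant and $\Psi(1)=1$, a contradiction.

*Step 2: consequences of $p\mid n_\Psi$.*

By Lemma (2.7), all non-trivial $p$-power order characters of all the $\overline T$ have the same order. So the Sylow $p$-subgroups of $L$ have exponent $p$. If $p=2$, then (c) holds, so assume that $p$ is odd.

The pairs $(T,\mu)$ in Lemma (2.7) correspond to all the non-trivial $p$-elements of $S^*=[H^*,H^*]$. By (F2), these elements are conjugate under automorphisms. Hence:

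$(*)$ *The connected centralizers in $\mathbf H^*$ of the non-trivial $p$-elements of $S^*$ all have the same Coxeter type. Root lengths are also preserved, unless $H$ is $Sp_4(2^f)$, $G_2(3^f)$ or $F_4(2^f)$.*

*Step 3: classical groups.*

Let $\omega$ be a primitive $p$-th root of unity. We choose a set $\Omega$ of eigenvalues. For $i=1,2$, let $s_i\in S^*$ have each element of $\Omega$ as an eigenvalue of multiplicity $i$, and all other eigenvalues equal to 1. Such elements exist by non-cyclicity, with one exception noted below.

For $SL_n(q)$ or $SU_n(q)$, let $\Omega$ be the orbit of $\omega$ under the $q$-th or $(-q)$-th power map respectively. If this orbit is a singleton, take $\Omega=\{\omega,\omega^{-1}\}$ instead. Put $e=|\Omega|\ge2$. The two centralizers have types $A_{n-e-1}$ and $A_1^e\,A_{n-2e-1}$. The first is irreducible and the second is not, against $(*)$.

The exception is $n=3$ with a singleton orbit. If $p\ge5$, the eigenvalues $(\omega,\omega^{-1},1)$ and $(\omega,\omega,\omega^{-2})$ contradict $(*)$. If $p=3$, exponent 3 gives (d).

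Now let $\mathbf H^*$ have type $Y_n$, where $Y\in\{B,C,D\}$. Let $\Omega$ be the orbit of $\omega$ under the $q$-th power map and inversion, and put $|\Omega|=2e$. Then $n\ge2e$, and the centralizers have types $Y_{n-e}$ and $A_1^e\,Y_{n-2e}$. These agree only for $B_2$ with $e=1$, and for untwisted $D_4$ with $e=2$.

In these two cases, if $p>2e+1$, then a second orbit of eigenvalues gives a regular $p$-element, against $(*)$. So $p=3$ for $B_2$, and $p=5$ for $D_4$. In type $B_2$ the two centralizers have roots of different lengths, so $q$ is even. Since the exponent is $p$, we obtain (d).

*Step 4: exceptional groups.*

Let $\mathbf A$ be a Sylow torus of $\mathbf H^*$ for the cyclotomic factor chosen in Step 1. Let $E$ be the Sylow $p$-subgroup of $\mathbf A^F\cap S^*$. It is elementary abelian of rank $m=a$, except that $m=a-1=5$ when $p=3$ divides $|{\bf Z}(H)|$.

Restrict to $E$ the roots of an $F$-stable maximal torus containing $\mathbf A$. Suppose first that $m\ge3$, so that $H$ is not ${}^2F_4(q)$. The multiset of non-trivial restrictions is stable under inversion and $q$-th powers. It therefore splits into $M\ge1$ orbits of length ${\rm lcm}(2,d)$, and the members of an orbit have the same kernel. By $(*)$, each non-identity element of $E$ lies in the same number $c$ of these $M$ kernels. Hence $c(p^m-1)=M(p^{m-1}-1)$, and $(p^m-1)/(p-1)$ divides $M$. So $\mathbf H$ has at least
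$${\rm lcm}(2,d)\,\frac{p^m-1}{p-1}$$
roots. For $d\le2$, this number is at least 80 in types $F_4$ and $E_6$, where $m\ge4$, and it exceeds 240 in types $E_7$ and $E_8$. For $d\ge3$ it exceeds 240, since either $p\ge7$, or $d=m=4$. These are all contradictions.

Thus $m=2$. Some subgroup of order $p$ in $E$ is the kernel of a root, so by $(*)$ all $p+1$ of them are. Each root that is non-trivial on $\mathbf A$ is a root of the centralizer of a minimal subtorus of $\mathbf A$. If there are $h$ such Levi subgroups properly containing ${\bf C}_{\mathbf H^*}(\mathbf A)$, it follows that $p+1\le h$.

These Levi subgroups correspond to the reflecting lines of the relative Weyl group of $\mathbf A$ (see [BMM] and, for ${}^2F_4$, [Sh]). Their types and numbers are as follows; a tilde denotes short roots. The last column lists the primes with $p+1\le h$ that belong to the row.

| $H$ | $d$ | types (number) | $p$ |
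|---|---|---|---|
| $G_2$ | 1, 2 | $A_1$ (3), $\tilde A_1$ (3) | 3, 5 |
| ${}^3D_4$ | 1, 2 | $A_1$ (3), $A_1^3$ (3) | 3, 5 |
| ${}^3D_4$ | 3, 6 | $A_2$ (4) | none |
| $F_4$ | 3, 6 | $A_2$ (4), $\tilde A_2$ (4) | 7 |
| $E_6$; ${}^2E_6$ | 6; 3 | $A_2$ (4), $A_2^2$ (4) | 7 |
| $F_4$; $E_6,{}^2E_6$; $E_7$ | 4 | $B_2$; $A_3$; $D_4A_1$ (6) | 5 |
| $E_8$ | 5, 10 | $A_4$ (12) | 11 |
| $E_8$ | 8 | $D_4$ (6), $A_1^4$ (12) | 17 |
| $E_8$ | 12 | $D_4$ (6), $A_2^2$ (8) | 13 |
| ${}^2F_4$ | $p\mid q-1$ | $A_1^2$ (4), $B_2$ (4) | 7 |
| ${}^2F_4$ | $p\mid q+1$ | $A_1^2$ (12) | 3, 11 |
| ${}^2F_4$ | $p\mid q^2+1$ | $B_2$ (6) | 5 |

For $p=3$, both $G_2(q)$ and ${}^3D_4(q)$ have elements of order 3 with centralizer of type $A_2$, and others with centralizer of type $A_1$ or $A_1^3$. This contradicts $(*)$.

In every other case with two types we have $p\nmid|W|$, so both types occur as centralizers of elements of $E$. By $(*)$, only $G_2(3^f)$ with $p=5$ and $F_4(2^f)$ with $p=7$ survive. Together with the rows having one type, and the fact that the exponent is $p$, this gives (d). ∎

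It may also happen that the $p$-rank of $G$ comes from outer automorphisms.

**(2.9) THEOREM.** *Suppose that (2.4.ii) holds and that $S$ has cyclic Sylow $p$-subgroups. Then $(S,p)$ is one of*
$$(PSL_2(8),3),\ (Sz(32),5),\ (Sp_4(32),5),\ (G_2(2^7),7),\ ({}^2G_2(3^7),7),\ ({}^2F_4(2^{13}),13).$$

**Proof.** Here $p$ is odd and divides $|G:L{\bf Z}(G)|$. Diagonal and graph automorphisms of order $p$ occur only when the Sylow $p$-subgroups of $S$ are non-cyclic. So $S$ is of Lie type in characteristic $r\ne p$, and we may assume that some $x\in G$ of order $p$ induces a field automorphism $F_0$, with $F_0^p=F$. In particular $q\ge8$ and $S\ne Sz(8)$. Hence $L$ is a quotient of $H$, and (H) and (U) hold for $\chi_L$.

Suppose that $H_0=\mathbf H^{F_0}$ is perfect. Let $z\in xL$ be a $p$-element, and let $y\in{\bf C}_L(z)$ be $p$-regular. By coprime action, $y$ lifts to an element of ${\bf C}_H(z)$, with Jordan decomposition $su$ say.

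The $\mathbf H$-class of $s$ is $F_0$-stable, so it meets $H_0$ by Lang's theorem. Since ${\bf C}_{\mathbf H}(s)$ is connected, $s$ is $H$-conjugate into $H_0$. As $\lambda_x$ is trivial on $H_0$, we get $\lambda(s)=1$.

If $z^p\ne1$, then $\lambda(u)=1$ by (U). If $z^p=1$, then ${\bf C}_H(z)\cong H_0$ by [GLS, 4.9.1], and again $\lambda(u)=1$. Thus $\lambda(y)=1$, against Lemma (2.3).

So $H_0$ is one of $SL_2(2)$, $SL_2(3)$, $SU_3(2)$, $Sz(2)$, $Sp_4(2)$, $G_2(2)$, ${}^2G_2(3)$ and ${}^2F_4(2)$. Also $p$ divides $|H_0|$, because $x$ centralizes a non-trivial $p$-element of $H$. Since $p\ne r$ and the Sylow $p$-subgroups of $S$ are cyclic, the list follows. ∎

We now prove the first half of Theorem A.

**(2.10) THEOREM.** *Under the hypotheses of Theorem A, one of (a)–(e) holds.*

**Proof.** In case (2.4.i) we use the classification of almost simple groups of $p$-rank at least 2 with a strongly $p$-embedded subgroup ([GLS, 7.6.1], [PS, Proposition 2.5]). Then $S$ is one of the following:

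- $PSL_2(p^a)$ with $a\ge2$, $PSU_3(p^a)$, or $A_{2p}$;
- $Sz(2^a)$, with $p=2$;
- ${}^2G_2(3^a)'$, $PSL_3(4)$ or $M_{11}$, with $p=3$;
- $Sz(32)$, ${}^2F_4(2)'$, $McL$ or $Fi_{22}$, with $p=5$;
- $J_4$, with $p=11$.

All of these are in our list.

So assume (2.4.ii), and put $\Psi=\chi_L$. By Theorem (2.9), we may assume that $P\in{\rm Syl}_p(L)$ is not cyclic. If $p=2$ and $P$ has a cyclic subgroup of index 2, then $P$ is dihedral (possibly of order 4) or semidihedral, as $S$ is simple. Then (c) holds. Otherwise Lemma (2.2.c) applies to $\Psi$. By Lemma (2.2), we then have:

$(**)$ *$\chi(1)\equiv\pm1\bmod|P|$, and $\chi(1)$ divides the size of every $G$-class of non-trivial $p$-elements.*

*Alternating groups, $p$ odd.* Suppose that $S=A_n$ with $n\ge3p$, and put $k=n-p$. Let $x\in L$ have order $p$ and map to a $p$-cycle. The preimage of $A_k$ in $L$ is perfect and centralizes $x$. So $\lambda$ is trivial on it. Hence ${\bf Z}(L)=1$, and $\Psi(xy)=\epsilon$ for all $y\in A_k$.

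Let $\chi^\alpha\in{\rm Irr}(S_n)$ lie over the constituents of $\Psi$. Then $y\mapsto\chi^\alpha(xy)$ is a non-zero constant on $A_k$. By the Murnaghan–Nakayama rule, this function is a signed sum of the $\chi^\beta$, where $\beta$ is obtained from $\alpha$ by removing a rim $p$-hook. After conjugating $\alpha$ if necessary, one such $\beta$ is $(k)$. Therefore $\alpha=(k,b,1^{p-b})$ with $1\le b\le p$. This partition has exactly one other rim $p$-hook, and removing it gives $\beta=(k-p,b,1^{p-b})$. Since $\chi^\beta$ is not constant on $A_k$, we have a contradiction. So (b) holds.

*Sporadic groups, $p$ odd.* Since $P$ is not cyclic, $p\le13$, and (e) holds.

*Alternating and sporadic groups, $p=2$.* Here ${\rm Out}(S)$ is a 2-group and $\chi(1)$ is odd, so $\Psi$ is irreducible. Suppose that $L=S$. The centralizers of involutions in $S$ have no non-trivial linear character of odd order (see [GLS, Table 5.3] for the sporadic groups). Hence $\lambda=1$, and $\Psi$ is a non-zero constant on the elements of even order. By [PZ, Theorem 1.4 and Proposition 5.1], such a non-linear character exists only for $A_5$, $A_6$, $A_7$ and $J_1$. These groups are in (c).

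Otherwise $L$ is the triple cover of $M_{22}$, $J_3$, $McL$, $Suz$, $O'N$, $Fi_{22}$ or $Fi_{24}'$. By [A], no faithful character degree of these groups satisfies $(**)$.

*The Tits group.* For odd $p$, it is in (d). For $p=2$, it has a class of 1755 involutions and $|P|=2048$, against $(**)$.

*Groups of Lie type.* We regard $Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $PSL_2(9)$, $PSU_3(3)$ and $PSL_2(8)$. The exceptional part of the Schur multiplier is an $r$-group. So if $S$ is of Lie type in characteristic $p$, then (H) holds and Theorem (2.5) gives (a). This includes $PSU_4(2)\cong PSp_4(3)$ for both $p=2$ and $p=3$.

In the other cases Theorem (2.8) applies, unless $L$ is an exceptional cover or $(H,p)$ is listed in Lemma (2.6). By [GLS, Table 6.1.3], the exceptions not already contained in (b)–(e) are these:

- the triple covers of $PSU_4(3)$, $\Omega_7(3)$ and $G_2(3)$, with $p=2$;
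- the groups with $S=Sp_6(2)$, $\Omega_8^+(2)$ or $PSU_6(2)$, with $p=3$.

For the triple covers, $\Psi$ is again irreducible, and no faithful degree in [A] satisfies $(**)$. In the second case, $G$ has a class of elements of order 3 whose size has $3'$-part $224$, $2240$ or $39424$ respectively. These numbers have no divisor greater than 1 that is congruent to $\pm1$ modulo $81$, $243$ or $729$ respectively. This contradicts $(**)$. ∎

The next result completes the proof of Theorem A.

**(2.11) THEOREM.** *Every pair in (a)–(d) occurs.*

**Proof.** (a) Suppose that $S$ has Lie rank 1. In its action on the cosets of a Borel subgroup, each $p$-singular element fixes exactly one point. So for a prime $\ell\ne p$, the natural monomial character of $C_\ell\wr S$ is faithful, irreducible and $p$-unimodular (compare [R, Lemma 5]). For $PSL_3(q)$, the characters of degree $q^3-1$ of $SL_3(q)$ are $p$-unimodular, as noted in [NR].

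(b) Write $n=2p+k$, and take the character of $S_n$ labelled by $(p+k,k+1,1^{p-k-1})$, which appears in [LMS]. This partition has exactly one $p$-hook and one $2p$-hook, and removing either leaves a single row. Every $p$-singular element has a cycle of length $p$ or $2p$. So the character takes the values $\pm1$ on these elements.

(c) The groups not already in (a) are the following. In each case the stated character is $2$-unimodular.

- $PSL_2(q)$ with $q$ odd: the Steinberg character.
- $A_7$, $M_{11}$ and $J_1$: the characters of degree 15, 55 and 209 (see [A]).
- $PSL_3(q)$ with $q\equiv3\bmod4$, and $PSU_3(q)$ with $q\equiv1\bmod4$: the rational characters of degree $q(q^2+q+1)$ and $q(q^2-q+1)$ respectively (see [SF]).
- ${}^2G_2(q)$: the character constructed below.

(d) For $PSL_3(q)$ and $PSU_3(q)$, every $3$-singular element lifts to a regular semisimple element. So the Steinberg character is $3$-unimodular.

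In the other cases of (d), and for ${}^2G_2(q)$ with $p=2$, we have $p\nmid|{\bf Z}(\mathbf H)|$. (For the Tits group, take $H={}^2F_4(2)$.) Let $s_1,\dots,s_t$ represent the classes of non-trivial $p$-elements of $H^*$. Their centralizers are connected, so the corresponding semisimple characters $\chi_1,\dots,\chi_t$ are irreducible. With $\mu$ running over all characters of $T_w$ of $p$-power order, we have
$$\Delta=\frac1{|W|}\sum_{w\in W}\sum_\mu R_{T_w}(\mu)=1_H+\sum_{i=1}^t\pm\chi_i .$$
Each sum $\sum_\mu\mu$ vanishes on the $p$-singular elements of $T_w$. So $\Delta$ vanishes on the $p$-singular elements of $H$, by the character formula. If $t=1$, then $\chi_1$ is the required character.

We have $t=1$ for ${}^2G_2(q)$, and for ${}^2F_4(q)$ with $p=3$ (see [Sh]). In the other cases $t$ is the number of orbits of the relative Weyl group on the non-identity elements of $P\cong C_p\times C_p$. It equals 1 except as follows.

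| $(S,p)$ | $t$ | $\sigma$ |
|---|---|---|
| $(Sp_4(2^f),3)$, $(F_4(2^f),7)$ | 2 | graph automorphism with square the standard Frobenius map |
| $(P\Omega_8^+(q),5)$ | 3 | triality |
| $(G_2(3^f),5)$ | 4 | graph automorphism with square the standard Frobenius map |
| $({}^2F_4(2^f),11)$ | 5 | standard Frobenius map |

Here $\sigma$ has $p'$-order. It permutes the $t$ classes cyclically, both in $H$ and in $H^*$: the graph automorphisms permute the classes of Levi subgroups found in Theorem (2.8), and the standard Frobenius map acts on semisimple classes as the $r$-th power map.

Put $G=H\langle\sigma\rangle$ and $G_0=H\langle\sigma^t\rangle$. Up to an inner automorphism, $\sigma^t$ acts on $P$ as $x\mapsto x^{\pm1}$, or as $x\mapsto x^2$ in type $F_4$. This map is induced by the relative Weyl group. So $G_0=H{\bf C}_{G_0}(P)$. By the theorem of Alperin and Dade [Al], [D], restriction is then a bijection between the irreducible characters of the principal blocks of $G_0$ and $H$.

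The block components of $\Delta$ vanish on $p$-singular elements, so some $\chi_i$ lies in the principal block. Since $\sigma$ permutes the $\chi_i$ transitively, they all lie there, and they all have the same sign in $\Delta$. Let $\hat\chi_i$ and $\hat\Delta$ be the corresponding extensions to $G_0$.

Let $\eta$ be a class function in the principal block of $G_0$ that vanishes on $p$-regular elements. Then $[\hat\Delta,\eta]=[\Delta,\eta_H]=0$. Hence $\hat\Delta$ vanishes on the $p$-singular elements of $G_0$.

Every $p$-singular element of $G$ fixes the class of its $p$-part, and so lies in $G_0$. Therefore the irreducible character $(\hat\chi_1)^G$, whose restriction to $G_0$ is $\sum\hat\chi_i$, is $p$-unimodular. Factoring out its kernel gives the required example. ∎

**Proof of Theorem B.** Let $p$ be odd, and suppose that (a) fails. If $p\nmid|{\rm Out}(S)|$, then $G$ and $S$ have the same $p$-rank, and the result is read from Theorem A.

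The groups in (d) have no field automorphism of order $p$. So if $p$ divides $|{\rm Out}(S)|$, then $S={}^2E_6(2)$, or $S$ is as in Theorem (2.9), or $p=3$ and $S$ is $PSL_3(q)$ or $PSU_3(q)$. In the last two cases, a Sylow $p$-subgroup of ${\rm Aut}(S)$ is metacyclic or extraspecial of order 27, so it has rank 2.

Let $p=2$. We must exclude the groups with dihedral or semidihedral Sylow 2-subgroups that are not in (a). For these, (2.4.ii) holds. Since $G$ has 2-rank at least 3, it contains an involution $x$ inducing a field automorphism of $PSL_2(q)$, a graph automorphism of $PSL_3(q)$ or $PSU_3(q)$, or a transposition on $A_7$.

In each case $x$ inverts ${\bf Z}(L)\le{\bf Z}(G)$, so $L=S$. The group $S\langle x\rangle$ has 2-rank at least 3, and each of its elements of odd order is conjugate to its inverse. Thus $\lambda$ is real and takes values of odd order, so $\lambda=1$. This contradicts Lemma (2.3). ∎

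We close with the application to endotrivial modules.

**Proof of Corollary C.** Let $V$ be the module. By [LMS, Theorem 1.3 and Corollary 2.3], it lifts to a lattice affording a faithful $p$-unimodular $\chi\in{\rm Irr}(L)$. Suppose that $S$ is not one of the three groups named. By Theorem A, either $p=3$ and $S=Sp_4(2^f)$, or $p=5$ and $S$ is $P\Omega_8^+(q)$, $E_6(q)$, ${}^2E_6(q)$ or $E_7(q)$. In all these cases $P\cong C_p\times C_p$, and (H) and (U) hold.

By Theorem (2.8), $p\mid n_\chi$. As $\chi$ is irreducible, Lemma (2.7) and (F2) show that $H^*$ has only one class of non-trivial $p$-elements. So $S$ has type $E$ and $p=5$.

Let $\mathbf T$ be an $F$-stable maximal torus containing $P$, and let $s$ be the element of the dual torus corresponding to $\lambda_T$. For $1\ne x\in P$, the centralizer $\mathbf C$ of $x$ is a Levi subgroup, and $\lambda_x$ is trivial on $[\mathbf C,\mathbf C]^F$ by (U). So $s$ is central in $\mathbf C^*$. Every root of $\mathbf T$ is a root of some such $\mathbf C$, and therefore $s=1$.

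Thus $n_\chi=5$, and $\lambda_{T'}=1$ for every torus $T'$ of order divisible by 5. Together with (U), this gives $\lambda=1$. By Lemma (2.7) we also have $[\chi,\Delta]\ne0$. So $\chi=\chi_1$ is real, and $V$ is self-dual.

A self-dual endotrivial module has trivial source when $P\cong C_5\times C_5$ (see the proof of [LM, Corollary 2.3]). Hence the restriction of $V$ to $M={\bf N}_L(P)$ is the sum of a projective module and a one-dimensional module, with Brauer character $\varphi$ say. If $1\ne x\in P$ and $y\in{\bf C}_M(x)$ is $5$-regular, then
$$\varphi(y)\equiv\chi(y)\equiv\chi(1)\lambda(y)\equiv1\pmod{\mathfrak p}.$$
The group $M/{\bf C}_L(P)$ acts on $P$ as a reflection group, so the subgroups ${\bf C}_M(x)$ generate $M$. Hence $\varphi$ is trivial. By the Green correspondence $V$ is trivial, a contradiction. ∎

## REFERENCES

[A] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Oxford University Press, 1985.

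[Al] J. L. Alperin, Isomorphic blocks, J. Algebra **43** (1976), 694–698.

[BMM] M. Broué, G. Malle and J. Michel, Generic blocks of finite reductive groups, Astérisque **212** (1993), 7–92.

[D] E. C. Dade, Remarks on isomorphic blocks, J. Algebra **45** (1977), 254–258.

[GLS] D. Gorenstein, R. Lyons and R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, AMS, Providence, 1998.

[GM] M. Geck and G. Malle, *The Character Theory of Finite Groups of Lie Type: A Guided Tour*, Cambridge University Press, 2020.

[I] I. M. Isaacs, *Character Theory of Finite Groups*, AMS Chelsea, Providence, 2006.

[LM] C. Lassueur and G. Malle, Simple endotrivial modules for linear, unitary and exceptional groups, Math. Z. **280** (2015), 1047–1074.

[LMS] C. Lassueur, G. Malle and E. Schulte, Simple endotrivial modules for quasi-simple groups, J. Reine Angew. Math. **712** (2016), 141–174.

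[NR] G. Navarro and G. R. Robinson, Irreducible characters taking root of unity values on $p$-singular elements, Proc. Amer. Math. Soc. **140** (2012), 3785–3792.

[PS] C. Parker and G. Stroth, Strongly $p$-embedded subgroups, Pure Appl. Math. Q. **7** (2011), 797–858.

[PZ] M. A. Pellegrini and A. Zalesski, Irreducible characters of finite simple groups constant at the $p$-singular elements, Rend. Semin. Mat. Univ. Padova **136** (2016), 35–50.

[R] G. R. Robinson, On simple endotrivial modules, Bull. Lond. Math. Soc. **43** (2011), 712–716.

[SF] W. A. Simpson and J. S. Frame, The character tables for $SL(3,q)$, $SU(3,q^2)$, $PSL(3,q)$, $PSU(3,q^2)$, Canad. J. Math. **25** (1973), 486–494.

[Sh] K. Shinoda, The conjugacy classes of the finite Ree groups of type $(F_4)$, J. Fac. Sci. Univ. Tokyo Sect. IA Math. **22** (1975), 1–15.
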